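\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\SpecR}{Spec_R}
\DeclareMathOperator{\Specs}{Spec_{st}}
\newcommand{\Rs}{R_{\mathrm{st}}}
\newcommand{\Rinf}{R_\infty}
\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\n}{\mathfrak n}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

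\title{The Reidemeister spectrum of arbitrary direct products of nilpotent and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the Reidemeister spectrum of any direct product of finitely generated torsion-free nilpotent groups, with no indecomposability hypothesis. It holds, more generally, for finitely generated linear groups with torsion-free centre. Senden's product formula fails for directly indecomposable nilpotent groups, even at the level of the $\Rinf$-property. We identify the groups for which it holds, and show that a corrected form always holds after multiplying by $\Z^2$. We also prove that, for a finitely generated linear group $G$, the group $G\times\Z$ has the $\Rinf$-property if and only if $G\times H$ has it for every finitely generated group $H$.
\end{abstract}

\section{Introduction}

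An automorphism $\phi$ of a group $G$ gives an action of $G$ on itself by $z\cdot x=zx\phi(z)^{-1}$. The orbits are the \emph{$\phi$-classes}, and their number is the \emph{Reidemeister number} $R(\phi)$. The values $R(\phi)$ with $\phi\in\Aut(G)$ form the \emph{Reidemeister spectrum} $\SpecR(G)$. If all of them are infinite, $G$ has the \emph{$\Rinf$-property}. We are concerned with the following problem of P.~Senden \cite{Sen21}.

\begin{quest}
How is the Reidemeister spectrum of a direct product related to the spectra of its factors?
\end{quest}

The earlier answers that we build on all take the form
\begin{equation}\label{eq:senden}
\SpecR(N_1^{r_1}\times\dots\times N_k^{r_k})=\prod_{i=1}^k\Big(\bigcup_{j=1}^{r_i}\SpecR(N_i)^{(j)}\Big),
\end{equation}
where the $N_i$ are pairwise non-isomorphic, sets are multiplied elementwise, and $X^{(j)}$ is the product of $j$ copies of $X$. Senden proved \eqref{eq:senden} for centreless directly indecomposable groups \cite{Sen21}, and for non-abelian finitely generated torsion-free nilpotent groups whose rational Malcev completion is directly indecomposable \cite[Theorem~3.6]{Sen22}. J.~Der\'e and K.~Vandermeersch \cite[Corollary~F]{DV} extended the latter result to finitely generated virtually solvable minimax groups having a $\Q$-algebraic hull with $\Q$-indecomposable identity component. They also showed that, for factors which are merely directly indecomposable, the underlying description of the automorphisms can fail, and central maps between the factors can change Reidemeister numbers.

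In this article we drop the indecomposability hypothesis. Throughout, \emph{linear} means linear over a field of characteristic zero. All virtually polycyclic groups, and so all finitely generated nilpotent groups, are linear. For a non-abelian finitely generated linear group $N$ with torsion-free centre we obtain the following.
\begin{enumerate}[1)]
\item There is an exact formula for $\SpecR(N)$ in terms of the \emph{stable factors} $G_i$ of $N$, which are its indecomposable direct factors when abelian direct factors are disregarded (Theorem~\ref{thm:main}). It applies to every direct product of such groups and of copies of $\Z$.
\item If $G_1,\dots,G_k$ are the distinct stable factors, then for all $s\ge2$ (Theorem~\ref{thm:stable})
\[\SpecR(N\times\Z^s)=\prod_{i=1}^k\SpecR(G_i\times\Z^2).\]
\item For every finitely generated group $H$ with torsion-free centre (Theorem~\ref{thm:universal})
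\[\SpecR(N\times H)\subseteq\SpecR(N\times\Z^2).\]
\item The equality $\SpecR(N\times H)=\SpecR(N)\cdot\SpecR(H)$ holds for all such $H$ sharing no stable factor with $N$ if and only if $Z(N)\le\sqrt{\gamma_2(N)}$ or $N\times\Z$ has the $\Rinf$-property (Theorem~\ref{thm:sharp}).
\end{enumerate}
For the $\Rinf$-property no condition on the centres is needed. If $G$ is finitely generated and linear, then $G\times\Z$ has this property if and only if $G\times G$ has it, and if and only if $G\times H$ has it for all finitely generated $H$ (Theorem~\ref{thm:Rinf}). It is not enough that $G$ itself has it. We construct directly indecomposable torsion-free $3$-step nilpotent groups with the $\Rinf$-property whose squares do not have it. Thus \eqref{eq:senden} is false for directly indecomposable nilpotent groups, and the sets $\SpecR(N_i)$ alone do not determine the spectrum of the product.

These statements have a topological meaning. On a compact nilmanifold, the Nielsen number of a map equals its Reidemeister number if that is finite, and vanishes otherwise \cite{HK}. Our examples give nilmanifolds $X$ on which all homeomorphisms have Nielsen number zero, although this is false for $X\times X$ and $X\times S^1$. On the other hand, if it is true for $X\times S^1$, then it is true for $X\times Y$ for every nilmanifold $Y$.

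The idea of restoring unique factorisation by disregarding cyclic factors is due to F.~Oger \cite{Oger}, following work of R.~Hirshon \cite{Hir}. Section~\ref{sec:stable} and Proposition~\ref{prop:monomial} are a version of that theory, with proofs included. The lifting of automorphisms of finite abelian groups to lattices is familiar from the study of non-cancellation; see \cite{War}. Our contribution is to determine the effect of these phenomena on Reidemeister numbers.

Section~2 collects the tools. Section~3 describes the automorphisms of a product and derives the formulas. Section~4 contains the counterexamples and the proof of 4), and discusses the remaining hypotheses.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $\Nb=\N\cup\{\infty\}$, and $\iota_g$ denotes conjugation by $g$.

\subsection{Reidemeister numbers}

Reidemeister numbers are invariant under conjugation by isomorphisms. They satisfy $R(\iota_g\phi)=R(\phi)=R(\phi^{-1})$ and $R(\phi\times\psi)=R(\phi)R(\psi)$. On an abelian group, $R(\phi)$ is the order of the cokernel of $1-\phi$. For $B\in GL_n(\Z)$ it is therefore $|\det(I-B)|$ if this is non-zero, and $\infty$ otherwise. The next two lemmas are also well known.

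\begin{lemma}\label{lem:addition}
Let $\phi\in\Aut(G)$, let $K$ be a normal subgroup with $\phi(K)=K$, and let $\bar\phi$ be the induced automorphism of $G/K$.
\begin{enumerate}[1)]
\item $R(\bar\phi)\le R(\phi)$, and $R(\phi)\le|K|R(\bar\phi)$ if $K$ is finite.
\item If $G/K\cong\Z^n$ and $R(\bar\phi)<\infty$, then $R(\phi)=\sum_gR(\iota_g\phi|_K)$, where $gK$ runs through representatives of the $\bar\phi$-classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $\phi$-class above the class of $gK$ meets $Kg$, which gives 1). In 2), $\bar\phi$ has no non-trivial fixed point. So if $x,y\in K$ and $xg=zyg\phi(z)^{-1}$, then $z\in K$, and the equation reads $x=zy(\iota_g\phi)(z)^{-1}$.
\end{proof}

\begin{lemma}[Compare \cite{Sen21}]\label{lem:cycle}
Let $\phi_i:G_{i+1}\to G_i$, $i\in\Z/l$, be isomorphisms, and put $\phi(x_1,\dots,x_l)=(\phi_1x_2,\dots,\phi_lx_1)$. Then $x\mapsto(x,1,\dots,1)$ induces a bijection from the $\phi_1\cdots\phi_l$-classes to the $\phi$-classes.
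\end{lemma}
\begin{proof}
Twisted conjugation clears the coordinates $l,l-1,\dots,2$ in turn, so the map is onto. A left inverse is induced by
$(x_i)_i\mapsto x_1\,\phi_1(x_2)\cdots(\phi_1\cdots\phi_{l-1})(x_l)$.
\end{proof}

\subsection{Stable isomorphisms}\label{sec:stable}

The groups $G,H,\dots$ in this subsection are finitely generated.

\begin{defin}
We call $G$ and $H$ \emph{stably isomorphic}, and write $G\simeq H$, if $G\times F\cong H\times F'$ for some finitely generated abelian groups $F,F'$. A non-abelian group $G$ is \emph{stably indecomposable} if $G\simeq P\times P'$ forces $P$ or $P'$ to be abelian. A \emph{stable factor} of $G$ is a stably indecomposable group $P$ such that $G\simeq P\times P'$ for some $P'$.
\end{defin}

The pointwise product of homomorphisms with commuting images is written as a sum. A homomorphism $\alpha:G\to H$ is \emph{central} if $\alpha(G)\le Z(H)$, and \emph{centre-preserving} if $\alpha(Z(G))\le Z(H)$. Two centre-preserving homomorphisms are \emph{equivalent}, $\alpha\sim\beta$, if they differ by a central one, that is, if they induce the same map $G/Z(G)\to H/Z(H)$. This relation is compatible with composition. A \emph{stable isomorphism} is a centre-preserving $\alpha$ for which there is a centre-preserving $\alpha'$ with $\alpha\alpha'\sim1$ and $\alpha'\alpha\sim1$. We call $\alpha'$ a stable inverse. If $G=H$, we speak of a \emph{stable automorphism}.

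\begin{lemma}
$G\simeq H$ if and only if there is a stable isomorphism $G\to H$.
\end{lemma}
\begin{proof}
For abelian $F$ the inclusion $G\to G\times F$ is a stable isomorphism, which proves one direction. Conversely, let $\alpha$ have stable inverse $\alpha'$, and write $\alpha'\alpha+c=1$ with $c$ central. The map $(\alpha,c):G\to H\times c(G)$ has the left inverse $\rho(h,z)=\alpha'(h)z$. As $\alpha'$ is injective on $H/Z(H)$, the kernel of $\rho$ is central. Hence $H\times c(G)\cong G\times\ker\rho$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $u,v\in\End(G)$ have commuting images and satisfy $u+v=1$. Then $G\times F\cong P\times P'$ for some finitely generated $F\le Z(G)$, where $P$ is non-abelian if $u$ is not central, and $P'$ is non-abelian if $v$ is not central. Moreover, $u=\alpha\beta$ for centre-preserving maps $\beta:G\to P$ and $\alpha:P\to G$ with $\beta\alpha\sim1$.

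A non-abelian group is stably indecomposable if and only if, in every such pair, $u$ or $v$ is central.
\end{lemma}
\begin{proof}
From $u^2+uv=u=u^2+vu$ we get $uv=vu=:c$. The image $F$ of $c$ lies in $u(G)\cap v(G)$, so it is central. Let $K=\ker c$. Then $u(K)$ and $v(K)$ are normal in $G$ and contained in $K$. Put $P=G/v(K)$ and $P'=G/u(K)$. The diagonal map $\delta:G\to P\times P'$ has the left inverse $\rho(x,y)=u(x)v(y)$. For $k\in K$ we have $\delta(u(k))=(k,1)$ and $\delta(v(k))=(1,k)$. So $\delta(G)$ is the kernel of the surjection $(x,y)\mapsto xy^{-1}K$ onto the abelian group $G/K\cong F$. Therefore $P\times P'=\delta(G)\times\ker\rho\cong G\times F$, and $\delta\rho\sim1$. Take $\alpha=\rho|_P$ and let $\beta$ be the quotient map. If $P$ is abelian, then $u(G)$ is abelian and commutes with $v(G)$, so it is central. The same applies to $P'$ and $v$.

It remains to prove the `if' part of the last statement. Suppose $G\times F=P\times P'\times F'$ with $F,F'$ abelian and $P,P'$ non-abelian. Let $u$ and $v$ be the projections of $G$ to $P$ and to $P'\times F'$, followed by the projection to $G$. Then $u+v=1$. On $\gamma_2(G)=\gamma_2(P)\times\gamma_2(P')$ these maps are the two projections, so neither is central.
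\end{proof}

\begin{lemma}\label{lem:exist}
If $G$ is linear and non-abelian, then $G\times F\cong G_1\times\dots\times G_k$ with $F$ finitely generated abelian and all $G_i$ stably indecomposable. If $Z(G)$ is torsion-free, $F$ can be taken torsion-free.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} repeatedly to a factor that is not stably indecomposable. This preserves torsion-freeness of the centre. If there are $k$ non-abelian factors at some stage, their projections $P_1,\dots,P_k$ to $G\le GL_d$ are non-abelian and commute pairwise. The centralisers of $P_1\cdots P_i$ in the matrix algebra then decrease strictly with $i$. Hence $k\le d^2$, and the process stops.
\end{proof}

An abelian group is stably isomorphic to the empty product. Note also that the $G_i$ are linear, and that they can be taken torsion-free nilpotent if $G$ is.

\subsection{Integer matrices}

Let $T$ be a finite abelian group, $d(T)$ its minimal number of generators, and $\pi:\Z^n\to T$ a surjection. A \emph{lift} of $\tau\in\Aut(T)$ is a matrix $B\in GL_n(\Z)$ with $\pi B=\tau\pi$. The cokernel of $I-B$ then maps onto that of $1-\tau$, so
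\[
\Delta(\pi,\tau)=\{R(B)/R(\tau)\mid B\text{ is a lift of }\tau\}
\]
is a possibly empty subset of $\Nb$. For $n=0$ it is $\{1\}$, and for $n=1$ only $B=\pm1$ needs to be tested. We now reduce its computation for $n\ge2$ to conditions at the set $S$ of prime divisors of $|T|$.

Fix $\epsilon=\pm1$ and $b\in\Z$. A \emph{solution} is a lift $B$ with $\det B=\epsilon$ and $\det(I-B)=b$. A \emph{local solution} is a family of matrices $B_p\in M_n(\Z_p)$, $p\in S$, which induce $\tau$ on $T\otimes\Z_p$ and satisfy the same two equations.

\begin{prop}\label{prop:local}
If $n\ge3$, a solution exists if and only if a local solution exists.

If $n=2$, put $t=1+\epsilon-b$ and $\delta=t^2-4\epsilon$. The same equivalence holds, unless $\delta$ is a positive non-square and every prime $\ell\notin S$ dividing $\delta$ splits in $\Q(\sqrt\delta)$. In this exceptional case, a solution exists if and only if there is a local solution whose upper right entries $y_p$ are non-zero and whose Hilbert symbols satisfy $\prod_{p\in S}(y_p,\delta)_p=1$.
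\end{prop}

The condition for $n=2$ is of the kind known for integral points on quadrics \cite{CTX}; we give a direct proof. For $n\ge3$ we use an elementary case of Ekedahl's sieve \cite{Eke}.

\begin{lemma}\label{lem:sieve}
Let $J\subseteq\Z[x_1,\dots,x_m]$ be an ideal whose complex zero set has codimension at least $2$, and let $M\in\N$. Suppose that for each prime $p\nmid M$ some point of $\F_p^m$ is not a zero of $J$. Then every residue class of $\Z^m$ modulo $M$ contains a point which is not a zero of $J$ modulo any prime $p\nmid M$.
\end{lemma}
\begin{proof}
After a unimodular substitution, some $f\in J$ has a constant non-zero leading coefficient $c$ as a polynomial in $x_m$. Refining the class by the Chinese remainder theorem, we may assume that all primes dividing $c$, and all primes up to $\deg f$, divide $M$. For dimension reasons, $J$ contains a non-zero $h\in\Z[x_1,\dots,x_{m-1}]$. Choose the first $m-1$ coordinates in the class so that $h$ takes a non-zero value. Then choose $x_m$ in the class so that $f$ is non-zero modulo each of the finitely many primes $p\nmid M$ dividing that value.
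\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $(B_p)$ be a local solution. Write $B_p$, in a suitable basis over $\Q_p$, as a direct sum of companion matrices, and replace the zeros on the subdiagonal by small non-zero numbers. The new matrix has the same characteristic polynomial and has a cyclic vector. Cyclic vectors are then dense, so after conjugating by a matrix close to $I$ we may assume that $e_n$ is cyclic for $B_p$. These small changes preserve the property of being a local solution.

\emph{The case $n\ge3$.} Let $X$ consist of the first $n-1$ rows of a matrix $B$, and let $x$ be its last row. The vectors $u=\adj(B)e_n$ and $w=\adj(I-B)e_n$ depend only on $X$, and our equations become
\begin{equation}\label{eq:linear}
xu=\epsilon,\qquad(e_n^{\mathsf T}-x)w=b.
\end{equation}
We have $\adj(sI-B)=\sum_{j=0}^{n-1}s^jq_j(B)$ with $q_j$ monic of degree $n-1-j$. Taking $s=0$ and $s=1$ shows that $u,w$ are linearly independent when $e_n$ is cyclic. Hence, if $X$ is close enough to the corresponding part of $B_p$, then \eqref{eq:linear} has a solution $x\in\Z_p^n$ congruent modulo $|T|$ to the last row of $B_p$.

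Put $E=(I_{n-1}\ 0)$. Over a field, if $u,w$ are dependent, then either $X$ or $E-X$ has rank less than $n-1$, or the two have a common kernel, in which case $Xe_n=0$. Each of these conditions has codimension at least $2$. For $X=(0\ I_{n-1})$ the vectors $u,w$ are independent over every field. Apply Lemma~\ref{lem:sieve} to the $2\times2$ minors of $(u\ w)$. It gives an integer matrix $X$, as close as required at all $p\in S$, for which $u,w$ are independent modulo every prime outside $S$. Now \eqref{eq:linear}, together with the congruences on $x$ modulo $|T|$, is an integer linear system that is solvable over every $\Z_p$. It is thus solvable over $\Z$. The resulting matrix is congruent to each $B_p$ modulo $|T|$, so it is a solution.

\emph{The case $n=2$.} Write $B=\left(\begin{smallmatrix}x&y\\z&t-x\end{smallmatrix}\right)$ and $\chi(s)=s^2-ts+\epsilon$. The equations reduce to $yz=-\chi(x)$, and cyclicity of $e_2$ means $y_p\ne0$. It suffices to find an integer $y$, close to $y_p$ for all $p\in S$, such that $\chi$ has a root modulo the part of $y$ prime to $S$. Indeed, we can then choose $x$ congruent to this root and close to each $x_p$, and put $z=-\chi(x)/y$.

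Try $y=e\ell\prod_{p\in S}p^{v_p(y_p)}$, where $\ell$ is a large prime and, at first, $e=1$. Closeness prescribes an invertible class for $\ell$ modulo a power of $|T|$, and we need $\chi$ to have a root modulo $\ell$. By Dirichlet's theorem both can be arranged if $\delta$ is a square, or if $\Q(\sqrt\delta)$ ramifies at a prime outside $S$. Otherwise, Hilbert reciprocity gives
\[
\Big(\frac\delta\ell\Big)=\prod_{p\in S}(y_p,\delta)_p ,
\]
and we are done if this product is $1$. Suppose it is $-1$ and we are not in the exceptional case. Take instead $e=-1$ if $\delta<0$, and otherwise let $e\notin S$ be an inert prime dividing $\delta$. This inserts a sign $-1$ in the reciprocity formula, and $\chi$ has a root modulo $e$. So we are done again.

Finally, let $B$ be a solution in the exceptional case. As $\chi$ is irreducible, $y\neq0$. A prime $\ell\notin S$ either splits, or is inert and prime to $\delta$. In the latter case $\chi$ has no root modulo $\ell$, so $\ell\nmid y$. Thus $(y,\delta)_\ell=1$ in both cases, and $(y,\delta)_\infty=1$ too. Reciprocity gives the stated condition.
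\end{proof}

We shall twice use Bass's lemma \cite[(20.4)]{Lam}: if $\mathcal R$ is a semilocal ring, such as a finite ring or $M_d(\Z_p)$, and $a\mathcal R+c\mathcal R=\mathcal R$, then $a+cy$ is a unit for some $y\in\mathcal R$.

\begin{cor}\label{cor:lifts}
\begin{enumerate}[1)]
\item If $n\ge d(T)+2$, then $\Delta(\pi,\tau)=\Nb$.
\item If $n>d(T)$, then $\tau$ has a lift.
\item If $n\ge2$ and $\tau$ has a lift, then it has a lift $B$ with $R(B)<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $p\in S$ and $d=d(T\otimes\Z_p)$. Choose a basis of $\Z_p^n$ whose last $n-d$ vectors lie in the kernel of $\pi$. Let $K$ be the kernel of the remaining map $\Z_p^d\to T\otimes\Z_p$, and let $Y\in M_d(\Z_p)$ induce $1-\tau$. The lattice $\im Y+K$ has rank $d$, and its index is the $p$-part of $R(\tau)$. By Bass's lemma we can add a map $\Z_p^d\to K$ to $Y$ so that $\im Y$ becomes this lattice. Then $B'_p=I-Y$ induces $\tau$, it is invertible because $K\subseteq p\Z_p^d$, and $\det(I-B_p')$ divides $R(\tau)$ in $\Z_p$.

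1) A companion matrix $B''$ of size at least $2$ can have any prescribed values of $\det B''$ and $\det(I-B'')$. This settles the case $T=0$. If $T\ne0$, then $n\ge3$, and matrices $B_p'\oplus B_p''$ give a local solution for $\epsilon=1$ and any $b\in R(\tau)\Z$. Proposition~\ref{prop:local} applies.

2) Choose $B_p''$ with $\det(B_p'\oplus B_p'')=1$, and use the surjectivity of $SL_n(\Z)\to SL_n(\Z/|T|)$.

3) If $B$ is a lift, so is $Bg$ for every $g$ in the principal congruence subgroup of level $|T|$. That subgroup is Zariski dense in $SL_n$, and $\det(I-Bg)$ does not vanish identically on $SL_n$.
\end{proof}

\section{Main results}

\subsection{Automorphism group}

As in \cite{Sen22}, we write an endomorphism of $\prod_iG_i$ as a matrix of homomorphisms $\phi_{ij}:G_j\to G_i$. Distinct entries of one row have commuting images. We first describe the stable automorphisms of a product, and then decide which of them come from automorphisms.

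\begin{prop}\label{prop:monomial}
Let $G_1,\dots,G_k$ be stably indecomposable, and let $G_0$ be a finitely generated group having none of them as a stable factor. Let $\phi$ be a stable automorphism of $G_0\times\dots\times G_k$. Then there is a permutation $\sigma$ with $\sigma(0)=0$ such that each $\phi_{i\sigma(i)}$ is a stable isomorphism and all other entries are central.
\end{prop}
\begin{proof}
Let $\phi'$ be a stable inverse. For $i\ge1$ we have $\sum_j\phi_{ij}\phi'_{ji}+c=1$ on $G_i$, with $c$ central. The terms have commuting images. As $G_i$ is non-abelian, some term, say for $j=\sigma(i)$, is not central. By Lemma~\ref{lem:split} the sum of the others is central, so
\begin{equation}\label{eq:retract}
\phi_{i\sigma(i)}\phi'_{\sigma(i)i}\sim1.
\end{equation}
Thus $\im\phi_{i\sigma(i)}$ and $Z(G_i)$ generate $G_i$, and the other entries of row $i$ are central.

Suppose $\sigma(i)=0$. Apply Lemma~\ref{lem:split} to $G_0$, with $u=\phi'_{0i}\phi_{i0}$ and $v$ the sum of the remaining terms in $\sum_l\phi'_{0l}\phi_{l0}+c'=1$, where $c'$ is central. We get $G_0\simeq P\times P'$ and $u=\alpha\beta$ with $\beta\alpha\sim1$. By \eqref{eq:retract}, the maps $\phi_{i0}\alpha$ and $\beta\phi'_{0i}$ are stable inverses of each other. So $G_i\simeq P$, contrary to the hypothesis. Hence $\sigma(i)\ge1$.

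The same argument gives a map $\sigma'$ for $\phi'$. By \eqref{eq:retract}, $\phi'_{\sigma(i)i}$ is not central, so $\sigma'\sigma(i)=i$. Therefore $\sigma$ and $\sigma'$ are inverse permutations of $\{1,\dots,k\}$. Now \eqref{eq:retract} and its analogue for $\phi'$ show that $\phi_{i\sigma(i)}$ is a stable isomorphism. Finally, modulo the centre both $\phi$ and $\phi'$ map $G_0$ into itself. So $\phi_{00}$ has stable inverse $\phi'_{00}$, and the other entries of row $0$ are central.
\end{proof}

For a finitely generated group $G$, let $C$ be the torsion subgroup of $Z=Z(G)$. Let $D=\sqrt{\gamma_2(G)}$ be the preimage of the torsion subgroup of $G/\gamma_2(G)$, so that $C\le D$. Put
\[
V=G/D,\qquad A=ZD/D,\qquad Q=V/A.
\]
Let $T$ be the torsion subgroup of $Q$, let $L$ be its preimage in $V$, and let $W=V/L=Q/T$. The groups $V,A,L,W$ are free abelian of finite rank. We write
\[
\pi_G:L\to T
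\]
for the projection, whose kernel is $A$, and $a(G)$ for the rank of $L$. Thus $d(T)\le a(G)$, and $a(G)=0$ if and only if $Z\le D$. All these objects are compatible with direct products. We write $T(G)$, $L(G)$ and so on when the group needs to be specified.

Central homomorphisms induce trivial maps on $D/C$ and on $Q$. Consequently a stable isomorphism $\theta$ induces isomorphisms $\theta_D,\theta_Q,\theta_T,\theta_W$ on $D/C$, $Q$, $T$, $W$, and these depend only on its equivalence class. It also induces a map $\theta_L$ on $L$, which does depend on the representative.

\begin{prop}\label{prop:realise}
Let $\theta$ be a stable automorphism of $G$. The maps $\phi_L$, where $\phi$ runs through the automorphisms equivalent to $\theta$, are exactly the lifts of $\theta_T$ along $\pi_G$.
\end{prop}
\begin{proof}
Clearly each $\phi_L$ is a lift. For the converse, we first arrange that $\theta$ is bijective on $D$; this is automatic if $C=1$. Write $\theta\theta'+c=1$, with $\theta'$ a stable inverse and $c$ central. Central maps kill $\gamma_2(G)$, so $\theta$ is bijective on $\gamma_2(G)$. The finite group $E=D/\gamma_2(G)$ is a direct summand of $G/\gamma_2(G)$; let $p:G\to E$ be a projection. By Bass's lemma, $\theta_E+c_Ey$ is invertible for some $y\in\End(E)$. As $c$ factors through $G/\gamma_2(G)$, the composite $cyp$ is a central endomorphism of $G$. Replacing $\theta$ by $\theta+cyp$ achieves our aim.

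Now let $B$ be a lift of $\theta_T$. Then $B-\theta_L$ maps $L$ into $A$. Since $L$ is a direct summand of the free abelian group $V$, this map extends to $V\to A$ and lifts to $f:V\to Z$. The endomorphism $\phi=\theta+f$ agrees with $\theta$ on $D$, induces $B$ on $L$, and induces $\theta_W$ on $W$. These three maps are bijective, so $\phi$ is an automorphism.
\end{proof}

\subsection{Reidemeister spectrum}

\begin{defin}
The \emph{stable Reidemeister number} of a stable automorphism $\theta$ of $G$ is
\[
\Rs(\theta)=\sum_gR(\iota_g\theta_D)\in\Nb,
\]
where $g\in G$ runs through representatives of the $\theta_Q$-classes of $Q$. The set of these numbers is denoted by $\Specs(G)$.
\end{defin}

The summands do not depend on the representatives. Indeed, multiplying $g$ by an element of $ZD$ changes $\iota_g\theta_D$ by an inner automorphism of $D/C$, and replacing $g$ by $hg\theta(h)^{-1}$ conjugates it by $\iota_h$. The number $\Rs(\theta)$ is invariant under equivalence and under conjugation by stable isomorphisms. Hence stably isomorphic groups have the same set $\Specs$.

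Suppose we are given a permutation $\sigma$ and stable isomorphisms $\theta_i:G_{\sigma(i)}\to G_i$. They define a stable automorphism $\theta$ of $\prod_iG_i$, which we call \emph{monomial}. For each cycle $c=(i,\sigma(i),\dots,\sigma^{l-1}(i))$ of $\sigma$, fixed points included, put $\theta_c=\theta_i\theta_{\sigma(i)}\cdots\theta_{\sigma^{l-1}(i)}$. This is a stable automorphism of $G_i$.

\begin{theorem}\label{thm:main}
Let $N$ be a finitely generated group with torsion-free centre. Suppose that $N\simeq G_1\times\dots\times G_k$ with all $G_i$ stably indecomposable, as is always the case if $N$ is linear. Identify $T(N)$ with $\bigoplus_iT(G_i)$ through a stable isomorphism. Then
\[
\SpecR(N)=\bigcup_\theta\Big(\prod_c\Rs(\theta_c)\Big)\cdot\Delta(\pi_N,\theta_T),
\]
where $\theta$ runs through the monomial stable automorphisms of $G_1\times\dots\times G_k$ and $c$ through the cycles of its permutation.
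\end{theorem}

If $N=N_1\times\dots\times N_s$ is a product of linear groups, then $\pi_N=\bigoplus_j\pi_{N_j}$, and the $G_i$ are obtained by applying Lemma~\ref{lem:exist} to each non-abelian $N_j$. The factors therefore interact only through $\sigma$ and through the sets $\Delta$, which are described in Proposition~\ref{prop:local}. The proof rests on two lemmas.

\begin{lemma}\label{lem:number}
Let $G$ be finitely generated and $\phi\in\Aut(G)$, and let $\phi_{G/C}$ be the induced automorphism of $G/C$. Then
\[
R(\phi_{G/C})=\Rs(\phi)\,\frac{R(\phi_L)}{R(\phi_T)}.
\]
In particular $R(\phi)\ge\Rs(\phi)$. If $Z(G)$ is torsion-free, then
\begin{equation}\label{eq:spec}
\SpecR(G)=\bigcup_\theta\Rs(\theta)\cdot\Delta(\pi_G,\theta_T),
\end{equation}
where $\theta$ runs through the stable automorphisms of $G$.
\end{lemma}
\begin{proof}
If $R(\phi_W)=\infty$, both sides are infinite. Otherwise Lemma~\ref{lem:addition} gives $R(\phi_V)=R(\phi_L)R(\phi_W)$ and $R(\phi_Q)=R(\phi_T)R(\phi_W)$. If $R(\phi_L)=\infty$, both sides are again infinite. In the remaining case, Lemma~\ref{lem:addition} gives $R(\phi_{G/C})=\sum_gR(\iota_g\phi_D)$, summed over $V/(1-\phi)V$. Each summand depends only on the image of $g$ in $Q/(1-\phi)Q$. The fibres of the map between these two groups have $R(\phi_V)/R(\phi_Q)=R(\phi_L)/R(\phi_T)$ elements, which proves the formula. Equation \eqref{eq:spec} follows by Proposition~\ref{prop:realise}.
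\end{proof}

\begin{lemma}\label{lem:monomial}
For a monomial stable automorphism $\theta$ of a product of finitely generated groups, $\Rs(\theta)=\prod_c\Rs(\theta_c)$.
\end{lemma}
\begin{proof}
By its definition, $\Rs$ is multiplicative over direct products of stable automorphisms. So we may assume that $\sigma$ is the single cycle $c=(1,\dots,l)$. By Lemma~\ref{lem:cycle}, the $\theta_Q$-classes are represented by the elements $\tilde g=(g,1,\dots,1)$, where $g$ represents the $(\theta_c)_Q$-classes. The same lemma gives $R(\iota_{\tilde g}\theta_D)=R(\iota_g(\theta_c)_D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Up to equivalence, the stable automorphisms of $N$ correspond to those of $\prod_iG_i$. By Proposition~\ref{prop:monomial} with $G_0=1$, the latter are equivalent to monomial ones. Now combine \eqref{eq:spec} with Lemma~\ref{lem:monomial}.
\end{proof}

The same argument shows that \eqref{eq:senden} always holds for $\Specs$. Precisely, let $G_0,\dots,G_k$ be as in Proposition~\ref{prop:monomial}, with $G_1,\dots,G_k$ pairwise not stably isomorphic, and let $r_i\ge1$. A permutation of the $r_i$ copies of $G_i$ can have any number of cycles from $1$ to $r_i$, and the $\theta_c$ can be chosen freely. Hence
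\begin{equation}\label{eq:stableproduct}
\Specs\Big(G_0\times\prod_{i=1}^kG_i^{r_i}\Big)=\Specs(G_0)\cdot\prod_{i=1}^k\Big(\bigcup_{j=1}^{r_i}\Specs(G_i)^{(j)}\Big).
\end{equation}

\begin{cor}\label{cor:senden}
Formula \eqref{eq:senden} holds for all pairwise non-isomorphic, non-trivial, directly indecomposable, finitely generated groups $N_i$ whose centres are torsion-free and satisfy $Z(N_i)\le\sqrt{\gamma_2(N_i)}$.
\end{cor}
\begin{proof}
For groups with $C=1$ and $a=0$, equation \eqref{eq:spec} gives $\SpecR=\Specs$. A stable isomorphism between two such groups is bijective on $D$ and on $Q=V$, so it is an isomorphism. In view of \eqref{eq:stableproduct}, we only need to show that $N_i$ is stably indecomposable. It is non-abelian by the hypotheses on its centre.

If a group $P$ has $T(P)=0$, then $A(P)$ is a direct summand of $V(P)$. The resulting projection $P\to A(P)$ has a section with values in $Z(P)$. Thus
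\begin{equation}\label{eq:Tzero}
T(P)=0\quad\Longrightarrow\quad P\cong P_0\times\Z^{a(P)}\ \text{ with }a(P_0)=0.
\end{equation}
If $N_i$ were not stably indecomposable, Lemma~\ref{lem:split} would give $N_i\simeq P\times P'$ with $P,P'$ non-abelian and with torsion-free centres. Here $T(P)\oplus T(P')\cong T(N_i)=0$. So $N_i$ would be stably isomorphic, and hence isomorphic, to $P_0\times P_0'$. This is a contradiction.
\end{proof}

\begin{remark}
The groups of \cite[Theorem~3.6]{Sen22} satisfy these hypotheses, by \cite[Proposition~2.18]{Sen22}. So do those of \cite[Corollary~F]{DV}. They have no non-trivial finite normal subgroup, and no finite index subgroup is a direct product of two infinite groups, whereas a central $z\notin D$ would give a finite index subgroup $\ker\chi\times\langle z\rangle$ for a homomorphism $\chi$ onto $\Z$.

The corollary also covers all non-abelian directly indecomposable finitely generated torsion-free $2$-step nilpotent groups. For these $Q=G/Z$ is torsion-free, so \eqref{eq:Tzero} forces $a=0$.
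\end{remark}

\subsection{Abelian factors}

Multiplying by $\Z^s$ leaves $T$ and $\Specs$ unchanged and raises $a$ by $s$. By \eqref{eq:spec} and Corollary~\ref{cor:lifts}, every finitely generated group $G$ with torsion-free centre therefore satisfies
\begin{equation}\label{eq:Z2}
\SpecR(G\times\Z^s)=\Specs(G)\cdot\Nb\qquad(s\ge2).
\end{equation}

\begin{theorem}\label{thm:stable}
Let $N$ and $G_1,\dots,G_k$, $k\geq1$, be finitely generated groups with torsion-free centres. Suppose that the $G_i$ are stably indecomposable and pairwise not stably isomorphic, and that $N\simeq\prod_iG_i^{r_i}$ with $r_i\ge1$. Then, for every $s\ge2$,
\[
\SpecR(N\times\Z^s)=\prod_{i=1}^k\SpecR(G_i\times\Z^2).
\]
\end{theorem}
\begin{proof}
Multiply \eqref{eq:stableproduct}, with $G_0=1$, by $\Nb$. Since $X^{(j)}\cdot\Nb\subseteq X\cdot\Nb$ for $X\subseteq\Nb$, and $\Nb\cdot\Nb=\Nb$, the result follows from \eqref{eq:Z2}.
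\end{proof}

In the next two theorems the second factor need not be a finite product of indecomposable groups.

\begin{theorem}\label{thm:universal}
Let $G$ be a finitely generated linear group and $H$ a finitely generated group. Then $\Specs(G\times H)\subseteq\Specs(G)\cdot\Nb$. If $Z(G)$ and $Z(H)$ are torsion-free, then
\[
\SpecR(G\times H)\subseteq\SpecR(G\times\Z^2).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exist}, $G\simeq\prod_iG_i^{r_i}$ with $r_i\geq1$ and with the $G_i$ stably indecomposable and pairwise not stably isomorphic. The group $G/Z(G)$ acts faithfully by conjugation on the linear span of $G$. It is therefore residually finite, by Malcev's theorem on finitely generated linear groups. So its non-trivial direct factor $G_i/Z(G_i)$ has a non-trivial finite quotient $F_i$.

If $H\simeq G_0\times\prod_iG_i^{n_i}$, then $H$ maps onto $F_i^{n_i}$, and so it has at least $n_i$ subgroups of index $|F_i|$. As $H$ is finitely generated, the $n_i$ are bounded. Choose such a decomposition with $\sum_in_i$ maximal. Then no $G_i$ is a stable factor of $G_0$, and \eqref{eq:stableproduct} yields
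\[
\Specs(G\times H)\subseteq\prod_i\Specs(G_i)\cdot\Nb\subseteq\Specs(G)\cdot\Nb.
\]
The second assertion follows from \eqref{eq:spec} and \eqref{eq:Z2}.
\end{proof}

\begin{theorem}\label{thm:Rinf}
For a finitely generated linear group $G$, the following are equivalent:
\begin{enumerate}[1)]
\item $G\times\Z$ has the $\Rinf$-property;
\item $G^n$ has the $\Rinf$-property for some $n\ge2$;
\item $G\times H$ has the $\Rinf$-property for every finitely generated group $H$;
\item $\Specs(G)=\{\infty\}$.
\end{enumerate}
Moreover, if $G_1,\dots,G_k$ are finitely generated and linear, then $G_1\times\dots\times G_k\times\Z$ has the $\Rinf$-property if and only if some $G_i\times\Z$ has it.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:universal} and the inequality $R\ge\Rs$ show that 4) implies 3), and 3) clearly implies 1) and 2).

Suppose 4) fails, and let $\Rs(\theta)<\infty$. We show that 1) and 2) fail. The groups $G\times\Z$ and $G^n$ are virtually torsion-free by Selberg's lemma, so their subgroups $C$ are finite. By Proposition~\ref{prop:realise} and Lemmas~\ref{lem:addition} and~\ref{lem:number}, it suffices to find a stable automorphism $\Theta$ with $\Rs(\Theta)<\infty$ such that $\Theta_T$ has a lift $B$ with $R(B)<\infty$.

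On $G\times\Z$ take $\Theta=\theta\times1$. If $a(G)=0$, take $B=-1$. Otherwise $a(G\times\Z)$ is at least $2$ and exceeds $d(T)$, so Corollary~\ref{cor:lifts} provides $B$.

For $G^n$, let $\theta'$ be a stable inverse of $\theta$. Then $\theta'_Q=\theta_Q^{-1}$, and $\iota_g\theta'_D$ is inverse to $\iota_{\theta(g)^{-1}}\theta_D$, so $\Rs(\theta')<\infty$. Let $\Theta$ be $\theta\times1\times\dots\times1\times\theta'$ composed with a cyclic permutation of the first $n-1$ coordinates. By Lemma~\ref{lem:monomial}, $\Rs(\Theta)=\Rs(\theta)\Rs(\theta')<\infty$. By Whitehead's identity, $\theta_T\oplus\theta_T^{-1}$ is a product of elementary block matrices over $\End(T(G))$. Each of these has a lift, because every endomorphism of $T(G)$ is induced by one of $L(G)$. Hence $\Theta_T$ has a lift. Since $a(G^n)=na(G)$ is $0$ or at least $2$, Corollary~\ref{cor:lifts} provides $B$.

For the last assertion, 3) gives one direction. The other follows from 4), since $\Rs$ is multiplicative over direct products.
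\end{proof}

\section{Examples}

\subsection{A family of 3-step nilpotent groups}

We adjoin a root of the product of a commutator and a central element, as G.~Baumslag did in \cite{Bau}. We also choose the lattice so as to restrict its automorphisms, an idea used for the $\Rinf$-property in \cite{LW}.

Fix an odd prime $q$ and identify $\F_q^3$ with the field $\F_{q^3}$. Multiplication embeds this field in $M_3(\F_q)$; let $\mathcal O\subseteq M_3(\Z)$ be its preimage. Let $\xi_0$ be an integer row vector that reduces to the trace $\F_{q^3}\to\F_q$.

Let $\n_1$ and $\n_2$ be the spaces of rational column and row vectors of length $3$, and let $\n_3=M_3(\Q)/\Q I$. On $\mathfrak h=\n_1\oplus\n_2\oplus\n_3\oplus\Q f$ define an alternating bracket by
\[
[x,y]=6q^2\det(x,y,\cdot\,)\in\n_2,\qquad[x,\xi]=6q^2x\xi\in\n_3\qquad(x,y\in\n_1,\ \xi\in\n_2),
\]
all other brackets being zero. The Jacobi identity holds because the cyclic sum of the matrices $x\det(y,z,\cdot\,)$ is $\det(x,y,z)I$. Thus $\mathfrak h$ is a $3$-step nilpotent Lie algebra of dimension $15$, with centre $\n_3\oplus\Q f$ and derived algebra $\n_2\oplus\n_3$. An automorphism that induces $U$ on the quotient $\n_1$ acts on $(\n_2\oplus\n_3)/\n_3$ and on $\n_3$ by
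\begin{equation}\label{eq:action}
\xi\mapsto(\det U)\,\xi U^{-1},\qquad Y\mapsto(\det U)\,UYU^{-1}.
\end{equation}
Conversely, these formulas and $f\mapsto f$ extend every $U\in GL_3(\Q)$ to an automorphism of $\mathfrak h$.

Let $\Lambda_1,\Lambda_2$ be the integer vectors in $\n_1,\n_2$, and let $\Lambda_3$ be the image of $\mathcal O$ in $\n_3$. Put
\[
s=(\xi_0+f)/q,\qquad\Lambda=\Lambda_1\oplus\Lambda_2\oplus\Lambda_3\oplus\Z s.
\]
Since $qM_3(\Z)\subseteq\mathcal O$, we have $[\Lambda,\Lambda]\subseteq6\Lambda$. So $\Lambda$ is closed under the Baker--Campbell--Hausdorff product
$x+y+\frac12[x,y]+\frac1{12}\big([x,[x,y]]+[y,[y,x]]\big)$.
We denote the resulting finitely generated torsion-free $3$-step nilpotent group by $H_q$. Its automorphisms are the automorphisms of $\mathfrak h$ that preserve $\Lambda$ \cite[Chapter~6]{Seg}. By the product formula \cite[Lemma~2.7]{Rom}, such an automorphism has finite Reidemeister number if and only if $1$ is not an eigenvalue.

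\begin{prop}\label{prop:Hq}
The group $H_q$ is directly and stably indecomposable, with $a(H_q)=1$ and $T(H_q)\cong\Z/q$. It has the $\Rinf$-property, but $H_q\times\Z$ and $H_q^n$, $n\ge2$, do not.
\end{prop}
\begin{proof}
As $\xi_0$ is non-zero modulo $q$, we have $Z=\Lambda_3\oplus\Z f$ and $D=\Lambda_2\oplus\Lambda_3$. Hence $L=\Z s$, $A=q\Z s$ and $T\cong\Z/q$. The Lie algebra of $H_q/Z$ is free $2$-step nilpotent of rank $3$, so $H_q/Z$ is directly indecomposable \cite[Proposition~4.1]{Sen22}. It follows that $H_q$ is stably indecomposable. A decomposition $H_q\cong P\times\Z$ would give $a(P)=0$ and so $T=0$. Thus $H_q$ is also directly indecomposable.

Suppose that $\phi\in\Aut(H_q)$ has no eigenvalue $1$, and let it induce $U\in GL_3(\Z)$ on $\Lambda_1$. Since $\phi$ acts on $A$ by $\pm1$, we have $\phi(f)\in-f+\n_3$. The matrix $U$ commutes with some non-scalar matrix, so \eqref{eq:action} forces $\det U=-1$. Modulo $\n_3$, the element $\phi(s)+s$ of $\Lambda$ now equals $(\xi_0-\xi_0U^{-1})/q$. Therefore the reduction $\bar U$ of $U$ modulo $q$ preserves the trace.

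Next, $\phi(\Lambda_3)=\Lambda_3$ and $\mathcal O=(\mathcal O+\Q I)\cap M_3(\Z)$, so $U$ normalises $\mathcal O$. Hence $\bar U(x)=\lambda\gamma(x)$ for some $\lambda\in\F_{q^3}$ and some field automorphism $\gamma$. Preservation of the trace gives $\lambda=1$, so $\bar U^3=I$. This contradicts $\det U=-1$, as $q$ is odd. So $H_q$ has the $\Rinf$-property.

By Corollary~\ref{cor:lifts} there is a $B\in GL_3(\Z)$ with $B\equiv I\pmod q$ and without eigenvalue $1$. Necessarily $\det B=1$. Let $\eta$ be the extension of $U=-B$ to $\mathfrak h$ that fixes $f$. It acts on $\n_2$ by $\xi\mapsto\xi B^{-1}$, and it preserves $\Lambda$. On $\Lambda_1$ and on $M_3(\Z)/\Z I$ it is congruent to $-1$ modulo $q$. Thus $\eta$ has no eigenvalue $1$ on $\n_1$, $\n_2$ or $\n_3$. As $W=\Lambda_1$, we get $R(\eta_Q)<\infty$. The group $D$ is abelian, and every $\iota_g$ is trivial on $\Lambda_3$ and on $D/\Lambda_3$. So all $R(\iota_g\eta_D)$ are finite, and $\Rs(\eta)<\infty$. Theorem~\ref{thm:Rinf} completes the proof.
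\end{proof}

So \eqref{eq:senden} fails for $H_q^2$. By the remark after Corollary~\ref{cor:senden}, class $3$ is the least in which it can fail for non-abelian torsion-free nilpotent factors. The free nilpotent group of rank $2$ and class $4$ has the same spectrum $\{\infty\}$ as $H_q$ \cite{DG}, but by \eqref{eq:senden} its square does have the $\Rinf$-property. Hence no formula involving only the spectra of directly indecomposable factors can exist.

\subsection{The range of the product formula}

\begin{theorem}\label{thm:sharp}
Let $G$ be a finitely generated linear group with torsion-free centre. The following are equivalent:
\begin{enumerate}[1)]
\item $\SpecR(G\times H)=\SpecR(G)\cdot\SpecR(H)$ for every finitely generated group $H$ with torsion-free centre that has no stable factor in common with $G$;
\item this equality holds for all such $H$ that are directly indecomposable, torsion-free and $3$-step nilpotent;
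\item $Z(G)\le\sqrt{\gamma_2(G)}$, or $G\times\Z$ has the $\Rinf$-property.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume 3). If $G\times\Z$ has the $\Rinf$-property, both sides in 1) equal $\{\infty\}$ by Theorem~\ref{thm:Rinf}. Otherwise $L(G)=0$. By Lemma~\ref{lem:exist} and Proposition~\ref{prop:monomial}, each $\phi\in\Aut(G\times H)$ is equivalent to a product $\theta\times\eta$ of stable automorphisms of $G$ and $H$. Since $\pi_{G\times H}=\pi_H$, Lemma~\ref{lem:number} gives
\[
R(\phi)\in\Rs(\theta)\cdot\Rs(\eta)\,\Delta(\pi_H,\eta_T)\subseteq\SpecR(G)\cdot\SpecR(H).
\]
The reverse inclusion is trivial. So 3) implies 1), which implies 2).

Suppose that 3) fails. Then $a(G)\ge1$, and $\Rs(\theta)<\infty$ for some stable automorphism $\theta$ of $G$. Choose an odd prime $q$ not dividing $|T(G)|$. The only stable factor of $H_q$ is $H_q$ itself, up to stable isomorphism, and it is not a stable factor of $G$ because $T(H_q)\cong\Z/q$. Moreover,
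\[
d\big(T(G\times H_q)\big)=\max\{d(T(G)),1\}\le a(G)<a(G\times H_q).
\]
Let $\eta$ be as in the proof of Proposition~\ref{prop:Hq}. By Corollary~\ref{cor:lifts}, $(\theta\times\eta)_T$ has a lift with finite Reidemeister number. So \eqref{eq:spec} shows that $\SpecR(G\times H_q)$ contains a finite number, whereas $\SpecR(G)\cdot\SpecR(H_q)=\{\infty\}$. Thus 2) fails.
\end{proof}

Taking $G=H_p$ in this proof shows that, for distinct odd primes $p$ and $q$, the product $H_p\times H_q$ lacks the $\Rinf$-property although both factors have it.

\subsection{The remaining hypotheses}

Torsion in the centre cannot be allowed in Corollary~\ref{cor:senden} or in Theorems~\ref{thm:stable} and~\ref{thm:universal}, as far as $\SpecR$ is concerned. Let $D_8$ and $Q_8$ be the non-abelian groups of order $8$, and take non-trivial homomorphisms $\beta:Q_8\to Z(D_8)$ and $\gamma:D_8\to Z(Q_8)$. Put $\phi(x,y)=(x\beta(y),\gamma(x)y)$. In a finite group, $R(\phi)$ is the number of conjugacy classes fixed by $\phi$. Here $\phi$ fixes the $4$ central classes, the $9$ classes with both coordinates non-central, and $2+2$ of the others. So $R(\phi)=17$. But the spectra of $D_8$ and $Q_8$ lie in $\{2,3,4,5\}$, and by Lemma~\ref{lem:addition} every finite element of $\SpecR(D_8\times\Z^2)$ is a multiple of one of these four numbers.

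The group $H$ in Theorems~\ref{thm:universal} and~\ref{thm:Rinf} must be finitely generated. Indeed, the unrestricted product $H=G^{\Z}$ satisfies $G\times H\cong H$, and its shift has Reidemeister number $1$. Finally, taking $G=1$ shows that $\Z^2$ cannot be replaced by $\Z$ in Theorem~\ref{thm:universal}.

\end{document}
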